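# Kuranishi Structures on RGW Compactifications by Ordinary Gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daemi and Fukaya proved that the RGW compactifications of moduli spaces of discs and strips in a smooth divisor complement admit Kuranishi structures. We give a short proof. Dividing a map by a power of the local coordinate, at each node where the level changes, turns it into an ordinary nodal holomorphic section. No gluing analysis specific to the divisor is then needed.

## 1. Introduction

Daemi and Fukaya [DF1, DF2, DF3] constructed Floer homology for monotone Lagrangians in the complement of a smooth divisor. They use a refinement of the stable map compactification, the *RGW compactification*. The analytical foundation of their work is the theorem of [DF2] that this space has a Kuranishi structure. We prove that theorem here using only the gluing of ordinary nodal curves.

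Let $(X,\omega)$ be a closed symplectic manifold and $\mathcal D$ a symplectic submanifold of codimension two. Let $J$ be a compatible almost complex structure of the type used in [DF1], recalled in Section 2. Let $L_0,L_1\subset X\setminus\mathcal D$ be compact transversal Lagrangians, and let $\beta$ be a class of discs or strips with $\beta\cdot\mathcal D=0$.

**Theorem 1.** *The spaces $\mathcal M^{\rm RGW}_{k+1}(L_i;\beta)$ and $\mathcal M^{\rm RGW}_{k_1,k_0}(L_1,L_0;p,q;\beta)$ admit smooth Kuranishi structures with corners. Their dimensions are $\dim L_i+\mu(\beta)+k-2$ and $\mu(\beta)+k_0+k_1-1$. The corner of codimension $j$ consists of the curves with at least $j$ boundary nodes, and evaluation at the boundary marked points is smooth.*

At a node where the level changes, one branch of an RGW map has a zero of some order $m$ in the direction normal to $\mathcal D$, and the other has a pole of order $m$. In [DF2] such a node is a cylindrical end of both source and target. The charts are built there by a Newton iteration that readjusts the rescaling factors at every step.

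We instead multiply the branches by $x^{-m}$ and $y^m$, where $x,y$ are the local coordinates. They become regular and, after adjusting a constant, meet at a point. The same substitution works on the smoothing $xy=\sigma$. What remains is an ordinary gluing problem, in which the rescaling factors are passive parameters.

Our perturbation terms depend only on a point of the universal curve and a point of the target. As a result, a coordinate change merely cuts a map into more pieces. The ordinary gluing theorem, including smoothness, is proved in Section 6 by the implicit function theorem. We use no result of [DF2] and do not need the exponential decay estimates of [FOOO3].

**Remark 1.1.** The closest work is [DF2], which contains the only other proof of Theorem 1 that we know. Our cut maps are its *inconsistent solutions*, and the last components of our Kuranishi map are its consistency equations. The contribution here is the reduction of their analysis to the ordinary case, and the shorter construction that results.

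Tehrani [T] showed that the linear theory of such curves is governed by the logarithmic tangent bundle, as it is in algebraic geometry [GS]. Parker [Par] treats closed curves using exploded manifolds. Xu [X] proposes extracting relative invariants from the stable map compactification, which does not give charts on the RGW space. Our obstruction data are modelled on Pardon's thickening data [P], and summing them over a finite cover goes back to [FO]. The coordinate (3.1) is the exponential gluing profile of [HWZ], also used in the corrigendum to [FOOO2]. Smoothness of ordinary gluing is known [FOOO3, LS], and varying the length of a neck by stretching its middle is a familiar device. We do not discuss the compatible systems of Kuranishi structures of [DF3].

**Outline of Contents.** Section 2 recalls the moduli spaces and illustrates the method at one point. Section 3 states the gluing theorem. Section 4 contains the substitution above and the obstruction data. The charts are constructed in Section 5, the gluing theorem is proved in Section 6, and the coordinate changes are constructed in Section 7.

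## 2. The RGW Compactification and a Special Point

### 2.1. The moduli spaces

Let $\pi:N\to\mathcal D$ be the normal bundle, and $N^\times$ the complement of its zero section. A unitary connection and an almost complex structure on $\mathcal D$ determine an almost complex structure on $N$. Scalar multiplication is holomorphic for it. A holomorphic map to $N$ is a holomorphic map $\bar u$ to $\mathcal D$ together with a holomorphic section of $\bar u^*N$. The structure $J$ is of this form on a neighborhood $\mathfrak U$ of $\mathcal D$, which we identify with a disc bundle in $N$.

The *logarithmic tangent bundle* $\mathcal T$ equals $TX$ off $\mathcal D$ and $\underline{\mathbb C}\oplus\pi^*T\mathcal D$ over $\mathfrak U$. The first summand is generated by the $\mathbb C^*$-action. Thus $T_yN^\times=\mathcal T_{\pi(y)}$ for $y\in N^\times$.

We regard a strip as a disc with two extra boundary marked points, its *ends*, mapped to $p$ and $q$. A breaking of the strip is then a boundary node. This lets us treat both spaces of Theorem 1 at once, and we write $\mathcal M$ for either.

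We restate the definitions of [DF1, Sections 3 and 4] without trees. An element $\mathfrak p$ of $\mathcal M$ consists of a genus zero stable map $u:\Sigma\to X$ of class $\beta$ and a *level function* $\lambda$ from the components of $\Sigma$ onto $\{0,\dots,\ell\}$, with the following data and properties. A node is called *vertical* if it joins different levels.

1. The components of positive level are those mapped into $\mathcal D$. Each carries a meromorphic section of $u^*N$. Write $\hat u$ for this section, and put $\hat u=u$ on level $0$.
2. Away from the vertical nodes, $\hat u$ is a continuous map to $X\setminus\mathcal D$ or to $N^\times$.
3. At a vertical node $e$, the map $\hat u$ has a zero of order $m_e>0$ on the branch of smaller level, and a pole of order $m_e$ on the other branch.

Isomorphisms may multiply $\hat u$ by one constant on each positive level. Cutting $\Sigma$ at its vertical nodes divides it into *blocks*. A vertical node joins blocks $b^-$ and $b^+$ with $\lambda(b^-)<\lambda(b^+)$.

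A sequence $\mathfrak p_n$ converges to $\mathfrak p$ if the stable maps $u_n$ converge to $u$, and every subsequence has a further subsequence with the following property. There are a nondecreasing surjection $\mathrm{lev}$ from the levels of $\mathfrak p$ to those of $\mathfrak p_n$, and constants $g_{n,i}\in\mathbb C^*$ with $g_{n,0}=1$, such that:

- **(C1)** The part of $\mathfrak p_n$ near a component of level $i$ has level $\mathrm{lev}(i)$. There $g_{n,i}^{-1}\hat u_n\to\hat u$ smoothly on compact sets free of nodes.
- **(C2)** $g_{n,i}/g_{n,i-1}\to0$ whenever $\mathrm{lev}(i)=\mathrm{lev}(i-1)$.

The only theorem we take from [DF1] is that $\mathcal M$ is compact and metrizable.

### 2.2. A special point

Consider the example of [DF2, Section 2]. A disc $u_{\rm d}$ and a sphere $u_{\rm s}$ of level $0$ are attached to a sphere $U$ of level $1$, with multiplicities $m_1$ and $m_2$. Smooth the nodes by $x_iy_i=\sigma_i$, and look for nearby maps such that, on the two necks,

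$$x_1^{-m_1}u_{\rm d}=c_1y_1^{m_1}U,\qquad x_2^{-m_2}u_{\rm s}=c_2y_2^{m_2}U .$$

Each side stays near a point of $N^\times$ as $\sigma_i\to0$, so this is an ordinary gluing problem. The three maps $u_{\rm d}$, $\rho U$, $u_{\rm s}$ form a single map exactly when

$$c_1\sigma_1^{m_1}=\rho=c_2\sigma_2^{m_2}.$$

The singularity that the levels create in $\mathcal M$ lies entirely in these equations.

## 3. The Main Analytical Result

Choose coordinates $x,y$ of radius $2$ on the branches of each node $e$ of $\Sigma$, and a coordinate $x$ at each end. Define $\Sigma_\sigma$ by replacing $xy=0$ with $xy=\sigma_e$. At a boundary node we use half-discs and $xy=-\sigma_e$, with $\sigma_e\ge0$. The smooth structure on the space of gluing parameters is given by the coordinates $\zeta_e$, where

$$\sigma_e=\exp\big(-\exp(1/|\zeta_e|)\big)\,\zeta_e/|\zeta_e| .\tag{3.1}$$

The regions $\{|x|,|y|\le1\}$, including those at the ends, are the *necks*. The closure $K$ of their complement is independent of $\sigma$. If $\sigma_e=\mathrm e^{-(T_e+\sqrt{-1}\theta_e)}$, the neck is $[0,T_e]\times S^1$ or $[0,T_e]\times[0,\pi]$, with coordinates $(s,t)$. At an end, or when $\sigma_e=0$, it consists of half-infinite pieces.

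Let the *depth* $\mathsf d$ be the distance from $K$ in the cylindrical metric. Call $\{\mathsf d\le1\}$ the *rim* of a neck. Put

$$\|f\|_\delta^2=\int \mathrm e^{2\delta\mathsf d}\big(|f|^2+|\nabla f|^2\big),\qquad \|\xi\|_{\mathcal W_\delta}=\sup|\xi|+\|\nabla\xi\|_\delta .$$

Elements of $\mathcal W_\delta$ are continuous across the nodes and satisfy the linearized boundary conditions. Shrinking the necks changes these norms by bounded factors, and we do so freely.

Let $\gamma$ be the smallest modulus of a nonzero eigenvalue of $J\partial_t$ on the cross-section of a neck. It is the minimum of $1$ and finitely many positive numbers attached to the points of $L_0\cap L_1$. Fix $\delta$ with $0<2\delta<\gamma$.

**Lemma 3.1.** *Let $\xi$ be a continuous map from a neck to a chart of the target in which the boundary conditions are linear. Put $\bar\partial_0=\partial_s+J(0)\partial_t$, and let $0<\delta'<\gamma$. The following hold, with constants independent of the length of the neck.*

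1. *If $\|d\xi\|_{\delta'}$ is finite, then $\|d\xi\|_{\delta'}\le C\big(\|\bar\partial_0\xi\|_{\delta'}+\|d\xi\|_{H^1(\mathrm{rim})}\big)$.*
2. *If $\xi$ is $J$-holomorphic and uniformly small on a fixed enlargement of the neck, then $\|d\xi\|_{\delta'}\le C$.*
3. *The oscillation of $\xi$ on $\{\mathsf d\ge R\}$ is at most $C\mathrm e^{-\delta'R}\|d\xi\|_{\delta'}$.*

**Definition 3.2.** An *ordinary problem* consists of the following.

- A submersion $Z\to\Sigma$, glued from products of open subsets of $\Sigma$ with open subsets of $X\setminus\mathcal D$ or $N^\times$. The transition maps are multiplications by nowhere zero holomorphic functions. Each neck lies in a single product chart, and so does the boundary. Hence $Z$ is also defined over $\Sigma_\sigma$.
- An equation for continuous sections $v$ of $Z$ over $\Sigma_\sigma$ with the Lagrangian boundary conditions:
$$\bar\partial_{j_a}v+\nu_{a,\sigma,\eta}(z,v)=0.$$
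It depends smoothly on $\sigma$, on a finite dimensional parameter $a$, and on a vector $\eta$ in a finite dimensional space $E$. The complex structure $j_a$ is standard on the necks and on the overlaps of charts. The term $\nu$ vanishes on the necks.
- A solution $v_0$ for $(\sigma,a,\eta)=0$.

Let $D$ be the linearization at $v_0$ in the variables $(\eta,v)$, acting on $E\oplus\mathcal W_\delta$. To compare sections over $\Sigma_\sigma$ with $v_0$, we extend $v_0$ continuously to the total space of the family of curves.

**Proposition 3.3.** *If $D$ is surjective, there is a family of solutions $(\eta,v)$, parametrized by small $(\zeta,a,\mathbf k)$ with $\mathbf k\in\ker D$, with the following properties.*

1. *Every solution with $(\sigma,a,\eta)$ small and $v$ uniformly close to $v_0$ occurs exactly once. The coordinate $\mathbf k$ is a smooth function of $\eta$ and $v|_K$.*
2. *The vector $\eta$ is a smooth function of the parameters. The section $v$ is continuous on the total space, and smooth away from nodes and ends.*
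3. *At every member, the linearization in $(\eta,v)$ is surjective. Its kernel is the tangent space to the $\mathbf k$-directions.*

Lemma 3.1 and Proposition 3.3 are proved in Section 6. We use the following standard facts without proof; see [MS] and [S].

- Local elliptic estimates hold up to a totally real boundary. A uniformly convergent sequence of solutions converges smoothly on compact sets free of nodes and ends. Solutions satisfy unique continuation.
- Linear Cauchy–Riemann operators are Fredholm for the norms above. Their kernels and cokernels do not depend on the weight in $(0,\gamma)$. Their index is given by the Riemann–Roch formula and is unchanged when nodes are smoothed.

## 4. Untwisting, Stabilization and Obstruction Spaces

### 4.1. Untwisting

Fix $\mathfrak p\in\mathcal M$. At each vertical node, let $x$ be the coordinate on $b^-$ and $y$ the coordinate on $b^+$. Choose them so small that $u$ maps their domains into $\mathfrak U$.

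For a block $b$, let $\Sigma_b\subset\Sigma_\sigma$ be the corresponding region together with all adjacent vertical necks. If $\sigma_e=0$, we include only the branch belonging to $b$, without the node. Put $Y_b=X\setminus\mathcal D$ if $\lambda(b)=0$, and $Y_b=N^\times$ otherwise.

Consider maps $u_b:\Sigma_b\to Y_b$ and constants $c_e\in\mathbb C^*$ such that

$$x^{-m_e}u_{b^-}=c_e\,y^{m_e}u_{b^+}\quad\text{on each vertical neck.}\tag{4.1}$$

When $\sigma_e=0$, this means that both sides extend to the node, with the same value in $N^\times$. When $\sigma_e\ne0$, it says that

$$u_{b^-}=\kappa_e\,u_{b^+},\qquad\text{where }\kappa_e:=c_e\sigma_e^{m_e}.\tag{4.2}$$

By property 3 of Section 2.1, both $x^{-m_e}\hat u$ and $y^{m_e}\hat u$ extend holomorphically over the node. Their values there lie in one fiber of $N^\times$. So $\hat u$ satisfies (4.1) for unique constants $c_e^0$.

**Lemma 4.1.** *There is a submersion $Z$ as in Definition 3.2 in which $\hat u$ becomes a holomorphic section $v_0$, with $v_0^*T^{\rm vert}Z=u^*\mathcal T$. For $c$ near $c^0$, sections $v$ near $v_0$ correspond bijectively to collections $(u_b)$ satisfying (4.1). This correspondence changes the Cauchy–Riemann operator only by a zeroth order term, which is supported in $K$, smooth in $c$, and zero at $c^0$.*

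*Proof.* Away from the vertical necks, let $Z$ be the product with $Y_b$. Over $\{|x|,|y|<2\}$, let it be the product with $N^\times$. Pass from the first chart to the second by multiplication by $x^{-m_e}$ on $1<|x|<2$, and by $c_e^0y^{m_e}$ on $1<|y|<2$.

Choose a cutoff function $\chi_e$ on $b^+$ that equals $1$ on $|y|\le2$ and is supported nearby. In the second chart, let $v$ be the common value of (4.1). In the first chart, let $v$ be $u_b$, multiplied by $(c_e/c_e^0)^{\chi_e}$ for each $e$ with $b=b^+$. These agree on the overlaps, and the construction is reversible.

Multiplication by a holomorphic function preserves the Cauchy–Riemann equation. So the only new terms are $-\log(c_e/c_e^0)\,\bar\partial\chi_e$ times the generator of the $\mathbb C^*$-action. Finally, multiplication acts as the identity on $\mathcal T$, which identifies $v_0^*T^{\rm vert}Z$ with $u^*\mathcal T$. ∎

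Let $D_{\mathfrak p}$ be the linearized Cauchy–Riemann operator at $v_0$. On each component it is the linearization at $\hat u$, and it acts on continuous sections of $u^*\mathcal T$. Hence it does not depend on the choices above.

The determinant of the natural map $\mathcal T\to TX$ vanishes simply along $\mathcal D$. Since $\beta\cdot\mathcal D=0$, the bundles $u^*\mathcal T$ and $u^*TX$ have the same Maslov index. Thus $\operatorname{ind}D_{\mathfrak p}$ is $\dim L_i+\mu(\beta)$ for discs and $\mu(\beta)$ for strips.

### 4.2. Obstruction data

Let $\overline{\mathcal R}_r$ be the moduli space of stable source curves with $r$ additional interior marked points, and let $\mathcal C_r$ be its universal curve. Near any curve, $\overline{\mathcal R}_r$ has analytic *plumbing coordinates* $(\mathfrak x,\sigma)$. In them the universal curve is $\Sigma_\sigma$, with a complex structure $j_{\mathfrak x}$ that is standard near the nodes [FOOO2, Sections 2 and 3].

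**Definition 4.2.** An *obstruction datum* $\alpha=(\mathcal H,r,E,\nu)$ consists of:

- a compact codimension two submanifold with corners $\mathcal H\subset X$, equal to $\pi^{-1}(\mathcal H\cap\mathcal D)$ near $\mathcal D$;
- a finite dimensional representation $E$ of the symmetric group $S_r$;
- an equivariant linear map $\nu:E\to C^\infty(\mathcal C_r\times X,\Lambda^{0,1}\otimes\mathcal T)$ whose kernel contains a faithful representation.

We require the sections $\nu(\eta)$ to vanish near the nodes and ends, and to be pulled back from $\mathcal C_r\times\mathcal D$ near $\mathcal D$. They therefore also define $\mathbb C^*$-invariant terms on $N^\times$.

The datum is *regular* at $\mathfrak p$ if:

1. $u^{-1}(\mathcal H)$ consists of $r$ smooth interior points that stabilize $\Sigma$, and $u$ meets the interior of $\mathcal H$ transversally at each of them;
2. the operator $D_{\mathfrak p}+\nu$ is surjective.

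**Lemma 4.3.** *Every $\mathfrak p\in\mathcal M$ has a regular obstruction datum.*

*Proof.* On each nonconstant component, choose three immersed interior points, with all images distinct. Take a small transverse disc through each image point. It is a disc in $X\setminus\mathcal D$ for level $0$ and a disc in $\mathcal D$ for positive level.

After a generic perturbation, the discs are transverse to $u$ and their boundaries miss its image. They also miss the images of the nodes and of $\partial\Sigma$. Replace each disc in $\mathcal D$ by a thin disc bundle over it, which then misses the components of level $0$. The union $\mathcal H$ satisfies condition 1.

Smooth forms supported away from the nodes and ends are dense in the target of $D_{\mathfrak p}$. So a finite dimensional space $E_0$ of them spans the cokernel. Extend a basis of $E_0$ from the graph of $u$ to $\mathcal C_r\times X$. On level $0$, extend with support away from $\mathcal D$. On positive levels, extend over $\mathcal C_r\times\mathcal D$, pull back by $\pi$, and cut off. Put $E=(\mathbb R[S_r]\otimes E_0)\oplus\mathbb R^r$, and extend $\nu$ equivariantly, with $\nu=0$ on $\mathbb R^r$. ∎

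## 5. Kuranishi Charts

Fix $\mathfrak p$ and a nonempty finite set $I$ of obstruction data regular at $\mathfrak p$. Number the points of each $u^{-1}(\mathcal H_\alpha)$. Choose $\alpha_0\in I$ and plumbing coordinates on $\overline{\mathcal R}_{r_{\alpha_0}}$. Take the necks so small that they avoid all these points and the supports of all $\nu_\alpha$.

### 5.1. The Kuranishi neighborhood

**Definition 5.1.** A *cut map* near $\mathfrak p$ consists of:

- a curve $\Sigma_{\mathfrak x,\sigma}$ with $r_\alpha$ numbered points $\vec w_\alpha$ for each $\alpha\in I$, where $\vec w_{\alpha_0}$ are its marked points;
- vectors $\eta_\alpha\in E_\alpha$, numbers $c_e\in\mathbb C^*$, and numbers $\rho_1,\dots,\rho_\ell\in\mathbb C$;
- maps $u_b:\Sigma_b\to Y_b$ satisfying the boundary conditions, (4.1), and

$$\bar\partial u_b+\sum_{\alpha\in I}\nu_\alpha(\eta_\alpha)(z,u_b)=0.\tag{5.1}$$

In the term indexed by $\alpha$, the points $\vec w_\alpha$ identify the curve with a fiber of $\mathcal C_{r_\alpha}$. All data are required to be close to those of $\mathfrak p$, for which $\eta=0$ and $\rho=0$. For the maps, this means that the section $v$ of Lemma 4.1 is uniformly close to $v_0$.

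By Lemma 4.1, equation (5.1) is an ordinary problem with parameter $a=(\mathfrak x,(\vec w_\alpha)_{\alpha\ne\alpha_0},c)$. The numbers $\rho_i$ do not enter it. By Proposition 3.3, the cut maps form a manifold with corners $\widehat V$, with coordinates $(\zeta,a,\mathbf k,\rho)$.

Call a family of cut maps *smooth* if $\mathfrak x,\zeta,\vec w,\eta,c,\rho$ vary smoothly, and $v$ is continuous on the total space and smooth away from nodes and ends. By parts 1 and 2 of Proposition 3.3, smooth families are exactly the smooth maps to $\widehat V$.

**Lemma 5.2.** *Two systems of plumbing coordinates define the same smooth families near any member to which both apply. They may belong to different $\alpha$ and be centered at different curves.*

*Proof.* Where the necks differ, we restrict $u_b$ or continue it by (4.2). Nothing needs checking at a neck that is smoothed in the given member.

At a node of the member, $\{x=0\}$ and $\{y=0\}$ are the two branches of the locus of singular fibers in the total space. They are intrinsic reduced analytic divisors, after doubling if the node is on the boundary. Hence $x'=f_1x$, $y'=f_2y$ and $\sigma'=f\sigma$. Here $f_1,f_2$ are units near the node, and $f=f_1f_2$ is a unit on the base.

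At a vertical node, $v$ is therefore multiplied by $f_1^{-m_e}$, and $c_e'=f^{-m_e}c_e$. Moreover,

$$\zeta'=\frac{f}{|f|}\cdot\frac{\zeta}{1+|\zeta|\log\big(1-\mathrm e^{-1/|\zeta|}\log|f|\big)} .$$

This is smooth, because the denominator differs from $1$ by a function that is flat at $\zeta=0$. ∎

The torus $(\mathbb C^*)^\ell$ acts on the data of Definition 5.1. With $g_0=1$, the action is

$$u_b\mapsto g_{\lambda(b)}^{-1}u_b,\qquad c_e\mapsto\frac{g_{\lambda(b^+)}}{g_{\lambda(b^-)}}\,c_e,\qquad\rho_i\mapsto\frac{g_i}{g_{i-1}}\,\rho_i .$$

Let $V\subset\widehat V$ be defined by two kinds of conditions.

- *Incidence.* For each $w\in\vec w_\alpha$, we have $u_b(w)\in\mathcal H_\alpha$. If $\lambda(b)>0$, we use $\pi u_b(w)$ instead.
- *Slice.* For each $i\ge1$, fix a point $z_i\in K$ of level $i$ and a local section of $N^\times$ through $\hat u(z_i)$. We require $u_b(z_i)$ to lie on this section.

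The slice conditions select one point of each torus orbit, and we regard points of $V$ as orbits.

Take a cut map $\mathbf y\in V$ near $\mathfrak p$ with $\eta=0$. Move all the points $\vec w_\alpha$ while keeping the curve and maps fixed, and act by the torus. By Lemma 5.2 this gives a smooth family. Let $F_{\mathbf y}$ be its tangent space at $\mathbf y$. Since the maps are transverse to the $\mathcal H_\alpha$, the differential of the conditions above is an isomorphism on $F_{\mathbf y}$. So $V$ is a submanifold with corners near $\mathfrak p$, and

$$T_{\mathbf y}\widehat V=T_{\mathbf y}V\oplus F_{\mathbf y}.\tag{5.2}$$

The group $\Gamma=\operatorname{Aut}(\mathfrak p)$ embeds in each $S_{r_\alpha}$. It acts on cut maps by renumbering the points and acting on the $\eta_\alpha$, and the action is smooth by Lemma 5.2. Shrink $V$ to a connected invariant neighborhood of $\mathfrak p$. The action is then effective, because it is faithful on $\ker\nu_\alpha$.

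### 5.2. The Kuranishi map and the parametrization

For each vertical node, let $\mathscr L_e$ be the line bundle associated to the character $g_{\lambda(b^+)}/g_{\lambda(b^-)}$. Define

$$\mathcal E=\bigoplus_\alpha E_\alpha\oplus\bigoplus_e\mathscr L_e,\qquad\mathfrak s=\big((\eta_\alpha),(\mathfrak s_e)\big),\qquad\mathfrak s_e=\kappa_e-\rho_{\lambda(b^-)+1}\cdots\rho_{\lambda(b^+)} .$$

The section $\mathfrak s$ is smooth and $\Gamma$-equivariant.

Let $\mathbf x$ be a zero of $\mathfrak s$. Use the torus to make every nonzero $\rho_i$ equal to $1$. Give each block $b$ a new level, equal to the number of zeros among $\rho_1,\dots,\rho_{\lambda(b)}$. Each $\kappa_e$ is now $1$ or $0$.

- If $\kappa_e=1$, the adjacent blocks have the same new level. Their maps agree on the neck by (4.2).
- If $\kappa_e=0$, the new levels differ and $\sigma_e=0$. By (4.1), the maps have a zero and a pole of order $m_e$ at the node.

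We obtain an element $\psi(\mathbf x)\in\mathcal M$. In the original normalization, its underlying map is

$$\rho_1\cdots\rho_{\lambda(b)}\,u_b\ \text{ off the vertical necks},\qquad\rho_1\cdots\rho_{\lambda(b^-)}\,x^{m_e}v\ \text{ on them.}\tag{5.3}$$

This is uniformly close to $u$. In particular, blocks that drop to level $0$ are mapped into $\mathfrak U$. The map is stable, since every component containing a point of $\vec w_{\alpha_0}$ is nonconstant.

**Proposition 5.3.** *After shrinking $V$, the tuple $(V/\Gamma,\mathcal E,\mathfrak s,\psi)$ is a Kuranishi chart at $\mathfrak p$, of the dimension stated in Theorem 1. Every isomorphism $\psi(\mathbf x)\cong\psi(\mathbf x')$ is induced by an element of $\Gamma$ taking $\mathbf x$ to $\mathbf x'$.*

*Proof.* **Continuity.** Let $\mathbf x_n\to\mathbf x$ be zeros of $\mathfrak s$. By (5.3) and Proposition 3.3(2), the underlying stable maps converge. Pass to a subsequence on which the same $\rho_i$ vanish. For a level of $\psi(\mathbf x)$, choose a level $i$ of $\mathfrak p$ contained in it. Take as rescaling constant the product of those $\rho_j(\mathbf x_n)$, $j\le i$, that are nonzero. Up to constant factors, these constants satisfy (C1) and (C2).

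**The image is a neighborhood of $\mathfrak p$.** Let $\mathfrak p_n\to\mathfrak p$, and pass to a subsequence satisfying (C1) and (C2). For large $n$, the set $u_n^{-1}(\mathcal H_\alpha)$ consists of $r_\alpha$ points near those of $\mathfrak p$. Hence the source curve is $\Sigma_{\mathfrak x,\sigma}$ with $(\mathfrak x,\sigma)\to0$.

Put $\eta=0$ and $u_b=g_{n,\lambda(b)}^{-1}\hat u_n$. Put $\rho_i=g_{n,i}/g_{n,i-1}$ if $\mathrm{lev}(i)=\mathrm{lev}(i-1)$, and $\rho_i=0$ otherwise. These data converge on $K$. They also converge uniformly on the necks inside blocks of level $0$, by convergence of the stable maps.

Consider any other neck, and put $m=m_e$, or $m=0$ if it is not vertical. The holomorphic map $\bar u=\pi u_n$ sends the neck into a small ball of $\mathcal D$. So $\|d\bar u\|_\delta$ is bounded, by Lemma 3.1(2). Trivialize $N$ over this ball, with connection form $A$.

The map $\hat u_n$ has no zero or pole on the neck, except possibly at the node. Its winding numbers on the rim are those of $\hat u$. Therefore the fiber coordinates of $x^{-m}u_{b^-}$ and $y^mu_{b^+}$ have single-valued logarithms, which extend over the node if there is one. It follows that (4.1) holds for some constant $c_e$. If $m=0$, then $c_e=1$, since a node without a zero or pole is not vertical.

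Write the fiber coordinate of the common value of (4.1) as $\mathrm e^h$. Then

$$\bar\partial h=-(\bar u^*A)^{0,1}.$$

The form $dh$ is bounded on the rim by (C1). So $\|dh\|_\delta$ is bounded, by Lemma 3.1(1). By Lemma 3.1(3), the oscillation of $h$ on $\{\mathsf d\ge R\}$ is at most $C\mathrm e^{-\delta R}$, uniformly in $n$. Together with (C1), this gives $c_e\to c_e^0$ and uniform convergence $v\to v_0$.

We have thus found cut maps converging to $\mathfrak p$, and it remains to check $\mathfrak s_e=0$. If $\sigma_e\ne0$, both terms of $\mathfrak s_e$ equal $g_{n,\lambda(b^+)}/g_{n,\lambda(b^-)}$. If $\sigma_e=0$, the node is vertical in $\mathfrak p_n$, and both terms vanish. A torus element near $1$ moves these cut maps into the slice, and $\psi$ sends them to $\mathfrak p_n$.

**Isomorphisms.** Suppose that $\mathbf x_n,\mathbf x_n'$ converge to $\mathfrak p$ and that $\psi(\mathbf x_n)\cong\psi(\mathbf x_n')$. Along a subsequence, the isomorphisms permute the numbered points in a fixed way. So they converge to an automorphism $\phi$ of $(\Sigma,u)$.

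Two positive blocks of $\mathfrak p$ have equal level exactly when they have equal level in $\psi(\mathbf x_n)$ and the ratio of the sizes of $\hat u_n$ on them stays away from $0$ and $\infty$. The order of the levels is read off in the same way. So $\phi$ preserves $\lambda$. Passing to the limit in these ratios shows that $\phi$ multiplies $\hat u$ by one constant on each level. Thus $\phi\in\Gamma$.

After applying $\phi$, we may assume that the isomorphisms preserve the numbering. The levels of $\psi(\mathbf x_n)$ determine which $\rho_i$ vanish, and its maps then determine $(u_b,c,\rho)$ up to the torus. Hence $\mathbf x_n=\mathbf x_n'$. This proves the last assertion on a small neighborhood of $\mathfrak p$.

So $\psi$ is a continuous injection on a compact neighborhood of $\mathfrak p$ in $\mathfrak s^{-1}(0)/\Gamma$, and its image is a neighborhood of $\mathfrak p$ in $\mathcal M$. After shrinking, it is a homeomorphism onto an open set.

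**Dimension.** In $\dim V-\operatorname{rank}\mathcal E$, the $c_e$ cancel the $\mathscr L_e$, and the $\rho_i$ cancel the slice conditions. For $\alpha\ne\alpha_0$, the points $\vec w_\alpha$ cancel their incidence conditions. What is left is

$$\operatorname{ind}D_{\mathfrak p}+\dim\overline{\mathcal R}_{r_{\alpha_0}}-2r_{\alpha_0}.$$

The last two terms add up to the number of boundary marked points and ends, minus $3$. ∎

**Corollary 5.4.** *The set of points of $\mathcal M$ at which a given datum $\alpha$ is regular is open.*

*Proof.* Condition 1 is open. For condition 2, use the chart with $I=\{\alpha\}$. At a zero $\mathbf y$, the linearization in $(\eta,v)$ is $D_{\psi(\mathbf y)}+\nu_\alpha$, because all our multiplications act as the identity on $\mathcal T$. It is surjective by Proposition 3.3(3). ∎

## 6. Proof of the Main Analytical Result

### 6.1. Proof of Lemma 3.1

For part 3, apply the Sobolev inequality on unit squares and sum a geometric series.

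For part 1, the operator $\mathsf A=J(0)\partial_t$ is self-adjoint on the cross-section, and its kernel consists of constants. Split $\xi=\xi^0+\xi^\perp$ along this kernel and its orthogonal complement. Since $\partial_t\xi^0=0$ and $\partial_s\xi^0=(\bar\partial_0\xi)^0$, the estimate holds for $\xi^0$.

If $f\in H^1$ is orthogonal to $\ker\mathsf A$ and vanishes at depth $0$, integration by parts gives

$$\|(\partial_s+\mathsf A)f\|_{L^2}^2=\|\partial_sf\|_{L^2}^2+\|\mathsf Af\|_{L^2}^2\ge\gamma^2\|f\|_{L^2}^2 .$$

Apply this to $f=\chi\,\mathrm e^{\delta'\mathsf d}\xi^\perp$, where the cutoff $\chi$ equals $1$ outside the rim. The derivative of the weight contributes at most $\delta'\|f\|_{L^2}$, which is absorbed since $\delta'<\gamma$. The cutoff contributes at most $C\|\partial_t\xi\|_{L^2(\rm rim)}$. This bounds $\mathrm e^{\delta'\mathsf d}\xi^\perp$ in $L^2$, and local elliptic estimates give part 1.

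For part 2, local estimates make $d\xi$ small in $C^1$. On a finite neck, the term $\bar\partial_0\xi=(J(0)-J(\xi))\partial_t\xi$ is then absorbed in part 1. For an infinite neck, exhaust it by finite ones. ∎

### 6.2. Proof of Proposition 3.3

Since $\sigma$ is a smooth function of $\zeta$, we may include the dependence of $\nu$ on $\sigma$ in the parameter $a$, and restrict to the graph of this function at the end.

Choose fiberwise metrics on $Z$ that are constant over the necks and make the Lagrangians totally geodesic. Choose a section $\bar v$ near $v_0$ that satisfies the boundary conditions and is constant on the necks. Write $v=\exp_{\bar v}\xi$, and let $\xi_0$ correspond to $v_0$.

The equation becomes a quasilinear equation $\mathcal F_\sigma(a,\eta,\xi)=0$ in fixed vector bundles. On the necks it reads

$$\partial_s\xi+J(\xi)\partial_t\xi=0.$$

On a unit square, $H^2$ is an algebra acting on $H^1$. On the necks, each term of each derivative of $\mathcal F_\sigma$ contains one differentiated factor, which carries the weight. Hence $\mathcal F_\sigma$ is smooth for our norms, and its derivatives are bounded independently of $\sigma$.

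Let $\xi_\sigma$ be $\xi_0$ cut off in the middle of each finite neck. By Lemma 3.1, $\xi_0$ decays like $\mathrm e^{-2\delta\mathsf d}$. So $\|\mathcal F_\sigma(0,0,\xi_\sigma)\|_\delta\to0$ as $\sigma\to0$.

By unique continuation, $\ker D$ embeds in $E\oplus L^2(K)$. Let $P$ be the orthogonal projection onto it, and set

$$\mathcal G_\sigma(a,\eta,\xi)=\big(\mathcal F_\sigma(a,\eta,\xi),\ P(\eta,(\xi-\xi_0)|_K)\big).$$

**Step 1: a uniform inverse.** Let $(D_\sigma,P)$ be the derivative of $\mathcal G_\sigma$ in $(\eta,\xi)$ at $(0,0,\xi_\sigma)$. We claim that for small $\sigma$ it has a uniformly bounded inverse, for both weights $\delta'=\delta$ and $\delta'=\delta/2$.

Beyond a large fixed depth, $D_\sigma-\bar\partial_0$ has small operator norm. Apply parts 1 and 3 of Lemma 3.1 there, and elliptic estimates elsewhere. This gives a fixed compact set $K'\supset K$ with

$$\|\xi\|_{\mathcal W_{\delta'}}\le C\big(\|D_\sigma(\eta,\xi)\|_{\delta'}+|\eta|+\|\xi\|_{L^2(K')}\big).\tag{6.1}$$

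Suppose that $\sigma_n\to0$, that $(\eta_n,\xi_n)$ has norm one, and that its image under $(D_{\sigma_n},P)$ tends to zero. A subsequence converges weakly on compact sets and strongly in $E\oplus L^2(K')$. The limit has finite norm, and it is continuous across the nodes by Lemma 3.1(3). It lies in $\ker D\cap\ker P=0$, which contradicts (6.1).

So $(D_\sigma,P)$ is uniformly bounded below. Its index is zero, because it is invertible at $\sigma=0$. This proves the claim.

**Step 2: existence and uniqueness.** The implicit function theorem now gives a radius $\epsilon$ with the following property. For small $(\sigma,a,\mathbf k)$, the equation $\mathcal G_\sigma=(0,\mathbf k)$ has exactly one solution in the $\epsilon$-ball about $(0,\xi_\sigma)$ in $E\oplus\mathcal W_\delta$. Its distance from the center tends to zero with $(\sigma,a,\mathbf k)$. The derivative at the solution has a uniformly bounded inverse for both weights. This proves part 3.

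Suppose that solutions $v_n$, with $(\sigma_n,a_n,\eta_n)\to0$, converge uniformly to $v_0$. They converge smoothly on compact sets, and they are bounded in $\mathcal W_{2\delta}$ by Lemma 3.1(2). Hence $\|\xi_n-\xi_{\sigma_n}\|_{\mathcal W_\delta}\to0$, so they eventually lie in the $\epsilon$-ball. This proves part 1.

**Step 3: continuity.** Let the parameters converge. A subsequence of the corresponding solutions converges smoothly on compact sets. By Lemma 3.1(3), the limit is continuous at the nodes and the convergence is uniform on the necks. The limit lies in the $\epsilon$-ball, by lower semicontinuity of the norm. By uniqueness, it is the solution at the limiting parameters. So $\eta$ and $v$ are continuous.

**Step 4: smoothness.** Fix $\sigma$ with all $\sigma_e\neq0$. Compare the neck with parameters $(T_e,\theta_e)$ to the neck with parameters $(T_e+\tau_e,\theta_e+\vartheta_e)$ by the map

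$$(s,t)\mapsto\big(s+\tau_e\chi(s),\ t+\vartheta_e\chi(s)\big).$$

Here $\chi$ rises from $0$ to $1$ on a unit segment in the middle of the neck, and $\vartheta_e$ is absent for a boundary node. This map preserves $x$ on one side of the segment and $y$ on the other. On the fixed curve $\Sigma_\sigma$, the equation becomes

$$\mathcal G_\sigma(a,\eta,\xi)+\sum_e\big(\tau_e\,\chi'J(\xi)\partial_t\xi-\vartheta_e\,\chi'\partial_t\xi,\ 0\big)=(0,\mathbf k).\tag{6.2}$$

All derivatives of the left side are uniformly bounded. By Step 2, its solution is smooth in $(a,\mathbf k,\tau,\vartheta)$, and each derivative is bounded in $E\oplus\mathcal W_\delta$ independently of $\sigma$.

Let $\mathcal L$ be the linearization of (6.2) at the solution. Differentiating (6.2) gives

$$\partial_{\tau_e}(\eta,\xi)=-\mathcal L^{-1}\big(\chi'J(\xi)\partial_t\xi,\ 0\big).$$

The term in parentheses and all its parameter derivatives are bounded for the weight $\delta$. They are supported at depth $T_e/2+O(1)$. For the weight $\delta/2$, their norms are therefore $O(\mathrm e^{-\delta T_e/4})$. For that weight, $\mathcal L^{-1}$ and all its parameter derivatives are uniformly bounded. The same argument applies to $\vartheta_e$. So every derivative of the solution that involves $T_e$ or $\theta_e$ is $O(\mathrm e^{-\delta T_e/4})$.

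By (3.1), the derivatives of $T_e$ and $\theta_e$ with respect to $\zeta_e$ grow at most polynomially in $T_e$. A mixed derivative decays exponentially in the largest of the $T_e$ involved. Hence all derivatives of $\eta$ and $\xi$ in $(\zeta,a,\mathbf k)$ are bounded on the set where all $\zeta_e\ne0$.

For $\xi$, these bounds hold in $H^2$ near any given point that is not a node or an end. Indeed, such a point has bounded depth, and the segment supporting $\chi'$ can be shifted by a bounded amount to avoid it. Elliptic estimates for the differentiated equation improve $H^2$ to every $C^l$.

A function whose derivatives of all orders are bounded on $\{\text{all }\zeta_e\ne0\}$ extends smoothly, because each derivative is Lipschitz. By Step 3, the extension is our solution. This proves part 2. ∎

## 7. Construction of Kuranishi Structures

We use the definition of [FOOO1, Chapter 3]. It asks for a chart $(U_{\mathfrak p},\mathcal E_{\mathfrak p},\mathfrak s_{\mathfrak p},\psi_{\mathfrak p})$ at each point. For $\mathfrak q\in\operatorname{Im}\psi_{\mathfrak p}$, it asks for an orbifold embedding $\varphi_{\mathfrak{pq}}$ of a neighborhood $U_{\mathfrak{pq}}\subset U_{\mathfrak q}$ of $\mathfrak q$ into $U_{\mathfrak p}$. This must be covered by an embedding of obstruction bundles and be compatible with $\mathfrak s$ and $\psi$. Along the zero set, $d\mathfrak s_{\mathfrak p}$ must identify the normal bundle with $\mathcal E_{\mathfrak p}/\mathcal E_{\mathfrak q}$. Finally, the cocycle condition of Lemma 7.3 must hold.

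By Lemma 4.3, Corollary 5.4 and compactness, there are finitely many data $\alpha$ and compact sets $\mathcal M_\alpha$ covering $\mathcal M$ such that $\alpha$ is regular on $\mathcal M_\alpha$. At $\mathfrak p$, take the chart $U_{\mathfrak p}=V_{\mathfrak p}/\Gamma_{\mathfrak p}$ of Section 5 with

$$I(\mathfrak p)=\{\alpha:\mathfrak p\in\mathcal M_\alpha\}.$$

Shrink it so that $I(\mathfrak q)\subset I(\mathfrak p)$ for every $\mathfrak q\in\operatorname{Im}\psi_{\mathfrak p}$. Shrink it also so that (5.3) maps the positive blocks of $\mathfrak p$ into the region where all $\mathcal H_\alpha$ and $\nu_\alpha$ are pulled back from $\mathcal D$.

### 7.1. Coordinate changes

Let $\mathfrak q=\psi_{\mathfrak p}(\mathbf y)$. Let $\mathfrak s'$ consist of the following components of $\mathfrak s_{\mathfrak p}$: the $\eta_\alpha$ with $\alpha\notin I(\mathfrak q)$, and the $\mathfrak s_e$ with $\sigma_e(\mathbf y)\ne0$. The remaining components are indexed by $I(\mathfrak q)$ and by the vertical nodes of $\mathfrak q$.

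**Lemma 7.1.** *The map $\mathfrak s'$ is a submersion on $V_{\mathfrak p}$ at $\mathbf y$.*

*Proof.* First work on $\widehat V_{\mathfrak p}$. By Proposition 3.3(3), the $\mathbf k$-directions at $\mathbf y$ form the kernel of $D_{\mathfrak q}+\sum_{\alpha\in I(\mathfrak p)}\nu_\alpha$. This kernel surjects onto $\bigoplus_{\alpha\notin I(\mathfrak q)}E_\alpha$, because the data in $I(\mathfrak q)$ already make the operator surjective.

The $\mathbf k$-directions fix every $\mathfrak s_e$. Each $c_e$ is a coordinate, and $\partial\mathfrak s_e/\partial c_e=\sigma_e^{m_e}\ne0$ for the nodes in question. So $\mathfrak s'$ is a submersion on $\widehat V_{\mathfrak p}$. The family defining $F_{\mathbf y}$ consists of zeros of $\mathfrak s'$, so the lemma follows from (5.2). ∎

**Lemma 7.2.** *A neighborhood $V_{\mathfrak{pq}}$ of $\mathfrak q$ in $V_{\mathfrak q}$ is diffeomorphic to a neighborhood of $\mathbf y$ in $\{\mathfrak s'=0\}$. This diffeomorphism induces a coordinate change $\varphi_{\mathfrak{pq}}$.*

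*Proof.* Take a zero of $\mathfrak s'$ near $\mathbf y$. Use the torus to set $\rho_i=1$ whenever $\rho_i(\mathbf y)\ne0$. For a node with $\sigma_e(\mathbf y)\ne0$, the equation $\mathfrak s_e=0$ then says $\kappa_e=1$. So the maps $u_b$ merge into maps on the blocks of $\mathfrak q$. Delete these $\rho_i$, and delete the data indexed by $\alpha\notin I(\mathfrak q)$. By the invariance of $\mathcal H_\alpha$ and $\nu_\alpha$ near $\mathcal D$, the result is a point of $V_{\mathfrak q}$.

Conversely, take a point of $V_{\mathfrak q}$ near $\mathfrak q$. For $\alpha\in I(\mathfrak p)\setminus I(\mathfrak q)$, put $\eta_\alpha=0$. Let $\vec w_\alpha$ be the solutions of the incidence condition near those of $\mathbf y$; they vary smoothly by transversality. Restrict the maps to the regions $\Sigma_b$ of $\mathfrak p$, continuing them by (4.2) where the necks differ. Insert $1$'s into the list $\rho$ at the places where $\rho_i(\mathbf y)\ne0$. We call this operation *cutting*.

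Merging and cutting are mutually inverse on torus orbits. By Lemma 5.2, both take smooth families to smooth families. So they are diffeomorphisms.

By Proposition 5.3, the stabilizer of $\mathbf y$ in $\Gamma_{\mathfrak p}$ is $\Gamma_{\mathfrak q}$. Cutting is equivariant. For $V_{\mathfrak{pq}}$ small and invariant, it therefore induces an orbifold embedding, independent of the choice of $\mathbf y$.

At a vertical node of $\mathfrak q$, cutting changes neither $\kappa_e$ nor the product of the $\rho_i$ occurring in $\mathfrak s_e$. So the inclusion of summands $\mathcal E_{\mathfrak q}\subset\mathcal E_{\mathfrak p}$ intertwines the Kuranishi maps. Compatibility with $\psi$ is immediate from its definition. The condition on the normal bundle is Lemma 7.1. ∎

### 7.2. The cocycle condition

Take each $V_{\mathfrak{pq}}$ so small that, for every block $b$ of $\mathfrak p$, the set $K_{\mathfrak p}\cap\Sigma_b$ lies in the domain of the map on the block of $\mathfrak q$ containing $b$. On $K_{\mathfrak p}$, cutting is then simply restriction.

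**Lemma 7.3.** *Let $\mathfrak r\in\psi_{\mathfrak q}(U_{\mathfrak{pq}}\cap\mathfrak s_{\mathfrak q}^{-1}(0))$. Then $\varphi_{\mathfrak{pq}}\circ\varphi_{\mathfrak{qr}}=\varphi_{\mathfrak{pr}}$ on $\varphi_{\mathfrak{qr}}^{-1}(U_{\mathfrak{pq}})\cap U_{\mathfrak{pr}}$, and likewise for the bundle maps.*

*Proof.* Choose lifts of the three coordinate changes so that the equality holds at $\mathfrak r$. This is possible by Proposition 5.3. The combinatorial part of cutting specifies which block contains which, and where the $1$'s are inserted. It does not depend on the cut map. So it composes correctly everywhere, because it does so at $\mathfrak r$.

Let $\mathbf x$ be any point at which both sides are defined. Its two images have the same curve, the same numbered points for $\alpha\in I(\mathfrak r)$, and the same vectors $\eta_\alpha$. Up to one torus element, they have the same list $\rho$, and on the thick part both are given by restricting the maps of $\mathbf x$.

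The remaining numbered points also agree, since they are the unique solutions of the incidence conditions near their positions in $\mathfrak p$. By unique continuation the maps agree on the necks, and by (4.1) so do the $c_e$. Hence the two images are equal. The bundle maps are inclusions of summands, so they compose in the same way. ∎

Proposition 5.3 and Lemmas 7.2 and 7.3 give a Kuranishi structure on $\mathcal M$ of the stated dimension. The boundary coordinates of each chart are the $\zeta_e$ of the boundary nodes, which gives the description of the corners. Evaluation at a boundary marked point is smooth by Proposition 3.3(2), and it is preserved by cutting. This proves Theorem 1. ∎
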